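\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{openproblem}{Open Problem}

\newcommand{\ta}{\oplus}
\newcommand{\tp}{\odot}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Optimal Degree Bounds\\ in the Tropical Effective Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

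\maketitle

\begin{abstract}
Whether a system of tropical polynomials has a root can be decided from a single tropical linear system, given by its Macaulay matrix truncated at a high enough degree. The cost of this test is governed by the truncation degree.

In this paper we find the optimal truncation degree over the semiring $\R\cup\{\infty\}$. For $k$ polynomials in $n$ variables with degrees $d_1,\dots,d_k\ge2$ we show that the degree $d_1\cdots d_k$ suffices. For $2\le k\le n$ this cannot be lowered even by one, so it is a tropical counterpart of Koll\'ar's sharp Nullstellensatz. For $k>n\ge2$ and degrees at most $d$, where $d\ge2$, the optimal degree is $(d+k-n)\,d^{n-1}$ up to an absolute constant factor, except when $n=d=2$. In particular, the classical bound $d^n$ fails for strongly overdetermined tropical systems.

Our examples also show that the known bound $kd$ over $\R$ is asymptotically optimal.
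\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{tropical semiring} is the set $\R$ or $\R_\infty=\R\cup\{+\infty\}$ with the operations
$$
x\ta y=\min\{x,y\},\qquad x\tp y=x+y .
$$
A tropical polynomial is thus a minimum of finitely many affine functions with nonnegative integer slopes, called its monomials. Its roots are the points where this minimum is infinite or is attained by two different monomials. Systems of such polynomials are a basic tool of tropical geometry and of polyhedral methods for solving classical equations~\cite{HS95,MS15}.

Tropical linear systems are well understood, and they can be solved by algorithms for mean payoff games~\cite{AGG12}. The tropical dual Nullstellensatz reduces arbitrary systems to linear ones. Given $F=\{f_1,\dots,f_k\}$ in $n$ variables, we form all products of the $f_i$ with monomials that have degree at most $N$, and we treat every monomial as an independent unknown. The matrix of the resulting linear system is the Macaulay matrix $M_N$. Grigoriev~\cite{G12} conjectured that for an effectively bounded $N$ this linear system is solvable only if $F$ has a root, and proved this for $n=1$.

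Grigoriev and Podolskii~\cite{GP18} proved the conjecture. Let $d_i=\deg f_i$ and $d=\max_i d_i$. They showed that one can take $N=(n+2)(d_1+\dots+d_k)$ over $\R$, and
\begin{equation}\label{eq:GP}
N=2(n+2)^2\,k\,(4d)^{\min(n,k)+2}
\end{equation}
over $\R_\infty$. They also gave lower bounds, namely $(d-1)(n-1)$ over $\R$ and $d^{n-2}$ over $\R_\infty$ for systems in $n$ variables, and they asked to close the gap. Over $\R$ the upper bound was improved by Akian, B\'ereau and Gaubert~\cite{ABG} to $d_1+\dots+d_k$, and to $d_1+\dots+d_k-n$ for a full-dimensional Newton polytope. The latter is Macaulay's classical bound when $k=n+1$. Their work does not treat roots with infinite coordinates. Over $\R_\infty$ we know of no published improvement of~\eqref{eq:GP}, which exceeds the lower bound by a factor exponential in $\min(n,k)$.

For classical polynomials the corresponding question was settled by Koll\'ar~\cite{K88}, following Brownawell~\cite{B87}. For $n\ge2$ and $d\ge3$ the optimal degree is $d^{\min(n,k)}$. For $k\le n$ the sharp bound is $d_1\cdots d_k$; Koll\'ar proved it when no $d_i$ equals $2$, and Jelonek~\cite{J05} proved it in general. These theorems do not transfer to the tropical setting, because a solution of the tropical Macaulay system need not lift to a solution of a classical one.

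\paragraph{Our results.}
We prove that over $\R_\infty$ the degree
$$
N=d_1d_2\cdots d_k
$$
suffices whenever all $d_i\ge2$. For $2\le k\le n$ the degree $d_1\cdots d_k-1$ does not suffice. So in this range the tropical and the classical Nullstellensatz have exactly the same optimal degree, quadrics included. Linear polynomials may be present if they are counted as quadrics. We show by an example that they cannot be counted with degree one.

For $k>n$ the two theories diverge. We prove the upper bound
$$
d^n+(k-n+3)\,d^{n-1}
$$
and the lower bounds $d^n$ and $\frac19(k-n)d^{n-1}$. Thus Koll\'ar's bound $d^n$ is asymptotically correct when $k-n=o(d)$, and it is false when $k-n\ge9d$. This holds for all $n,d\ge2$ except $n=d=2$, where the optimal degree is bounded by a constant.

Over $\R$ the same construction gives the lower bound $(k-2)(d-2)$, already in two variables. This matches the upper bound $kd$ of~\cite{ABG} asymptotically. So for all $n,k,d\ge2$ and for both semirings the optimal degree is now known up to an absolute constant factor. Over $\R_\infty$ our bounds carry over to the primary form of the Nullstellensatz.

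\paragraph{Our techniques.}
As in~\cite{GP18,ABG}, we compare a solution of the Macaulay system with a concave function of the exponent, and we examine an exponent where the difference is extremal. As in~\cite{ABG}, we displace the exponents by a vector with coordinates less than one; this device comes from the resultant construction of Canny and Emiris~\cite{CE93}. The idea of obtaining a root by growing a set of finite coordinates and sending the others to infinity is taken from~\cite{GP18}.

The new ingredient is the concave function. In the earlier proofs it comes from a product of polynomials. Ours depends on a supermodular function on the subsets of the system, so the extremal point itself selects the relevant polynomials and their order. This quickly gives the bound $2d_1\cdots d_k$. To remove the factor $2$ we show that in every system either the displacement compensates for it, or the coordinates cannot grow at the maximal rate.

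\paragraph{Other works on tropical Nullstellensatz.}
Maclagan and Rinc\'on~\cite{MR18} build on~\cite{GP18} to prove a Nullstellensatz for tropical ideals. Nullstellens\"atze for radicals and for congruences~\cite{SI07,BE17} answer a different question from ours. The min-plus version of the theorem of~\cite{GP18} underlies the proof systems studied in~\cite{AGH25}. We do not consider min-plus systems here.

\medskip
Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:results} states the results. Section~\ref{sec:dual} contains the proofs of the upper and lower bounds. Section~\ref{sec:primary} deduces the primary form.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Tropical polynomials.}
We write a tropical polynomial as
$$
f(x)=\bigoplus_{a\in\supp f}c_a\tp x^a=\min_{a\in\supp f}\bigl(c_a+\ip ax\bigr),
$$
where $\supp f$ is a finite nonempty set of nonnegative integer vectors, the \emph{exponents} of $f$, and all $c_a$ are real. We use the convention $0\cdot\infty=0$. Powers and juxtaposition of variables always denote tropical products. We let $|a|$ be the sum of the coordinates of $a$, so $\deg f=\max_{a\in\supp f}|a|$. The \emph{Newton polytope} $Q(f)$ is the convex hull of $\supp f$. Inequalities between vectors are coordinatewise, $e_j$ is the $j$-th unit vector, and $\one=(1,\dots,1)$.

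\paragraph{Macaulay matrix.}
Let $F=\{f_1,\dots,f_k\}$ be a system in $x_1,\dots,x_n$. The columns of $M_N$ correspond to the monomials of degree at most $N$. Its rows are the coefficient vectors of the polynomials $x^J\tp f_i$ of degree at most $N$, with $\infty$ for absent monomials. A vector $y$ is a solution of $M_N\tp y$ if for every row $(m_I)_I$ the minimum $\min_I(m_I+y_I)$ is infinite or attained twice. Over $\R$ all coordinates of $y$ must be finite. Over $\R_\infty$ the coordinate of the constant monomial must be $0$, and we write the system as $M_N\tp(0,y)$. A root $x$ of $F$ gives the solution $y_I=\ip Ix$ for every $N$.

\paragraph{Homogeneous form.}
In the proofs we homogenize each $f_i$ to the degree $\deg f_i$ by a new variable $x_0$. More generally, we consider arbitrary finite systems $F$ of homogeneous polynomials in $x_0,\dots,x_n$, which may be divisible by $x_0$. A \emph{root} of such a system is a common root $x\in\R_\infty^{n+1}$ with $x_0<\infty$.

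\begin{definition}
An \emph{$N$-solution} of $F$ is a function $y\colon\{p\in\Z_+^{n+1}: |p|=N\}\to\R_\infty$ with $y(Ne_0)<\infty$ and the following property. For every $f=\bigoplus_a c_a\tp x^a$ in $F$ and every $J\in\Z_+^{n+1}$ with $|J|=N-\deg f$, the minimum $\min_a(c_a+y(J+a))$ is infinite or attained twice. We denote by $N(F)$ the least $N\ge0$ such that $F$ has no $N$-solution, and put $N(F)=\infty$ if there is none.
\end{definition}

Up to adding a constant to all coordinates, the roots and the $N$-solutions of a homogenized system are the roots of the original system and the solutions of $M_N\tp(0,y)$. We will use the following immediate observation.
\begin{equation}\label{eq:shift}
\parbox{0.85\textwidth}{If $y$ is an $N$-solution, $q\in\Z_+^{n+1}$, $|q|=N-N'$ with $N'\ge0$, and $y(q+N'e_0)<\infty$, then $p\mapsto y(q+p)$ is an $N'$-solution.}
\end{equation}
In particular, there are no $N$-solutions for any $N\ge N(F)$. If $F$ contains a constant, then $N(F)=0$.

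\section{Results Statements}\label{sec:results}

\subsection{Upper and Lower Bounds}

\begin{theorem}[Tropical Dual Nullstellensatz]\label{thm:main}
Let $F=\{f_1,\dots,f_k\}$ be a system of tropical polynomials in $n$ variables and let $d_i=\deg f_i$. In each of the following cases, $F$ has a root over $\R_\infty$ iff $M_N\tp(0,y)$ has a solution.
\begin{enumerate}
\item For
$$N=\max(d_1,2)\cdot\max(d_2,2)\cdots\max(d_k,2).$$
\item If $k>n\ge2$ and $d\ge\max(2,d_1,\dots,d_k)$, for
$$N=(d+d^2+\dots+d^n)+(k-n+1)\,d^{n-1}.$$
\end{enumerate}
\end{theorem}

Since a root always gives a solution, what has to be proved is that $N(F)\le N$ when $F$ has no root.

Let $N_\infty(n,k,d)$ be the least $N$ for which the equivalence in Theorem~\ref{thm:main} holds for all systems of at most $k$ polynomials of degree at most $d$ in $n$ variables. Define $N_\R(n,k,d)$ in the same way for roots and solutions over $\R$.

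\begin{theorem}[Lower Bounds]\label{thm:lower}
Let $n,k,d\ge2$.
\begin{enumerate}
\item If $k\le n$, then for all $d_1,\dots,d_k\ge1$ there is a system $F$ in $n$ variables with these degrees that has no root over $\R_\infty$ and satisfies $N(F)\ge d_1\cdots d_k$.
\item If $k>n$ and $(n,d)\ne(2,2)$, then $N_\infty(n,k,d)>\frac19(k-n)\,d^{n-1}$.
\item If $k,d\ge3$, then $N_\R(n,k,d)>(k-2)(d-2)$. If $n\ge3$ and $k\ge4$, then $N_\R(n,k,2)>k-3$.
\end{enumerate}
\end{theorem}

The pair $(n,d)=(2,2)$ is a true exception.

\begin{proposition}\label{prop:conics}
The numbers $N_\infty(2,k,2)$ and $N_\R(2,k,2)$ are bounded by an absolute constant.
\end{proposition}

\subsection{The Optimal Degree}

\begin{corollary}\label{cor:optimal}
Let $n,k,d\ge2$.
\begin{enumerate}
\item If $k\le n$, then $N_\infty(n,k,d)=d^k$.
\item If $k>n$, then $d^n\le N_\infty(n,k,d)<d^n+(k-n+3)\,d^{n-1}$. If moreover $(n,d)\ne(2,2)$, then
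$$
\tfrac1{10}(d+k-n)\,d^{n-1}\le N_\infty(n,k,d)\le2\,(d+k-n)\,d^{n-1}.
$$
\item If $(n,d)\ne(2,2)$, then $N_\R(n,k,d)=\Theta(kd)$ with absolute constants. As $k,d\to\infty$, the ratio $N_\R(n,k,d)/(kd)$ tends to $1$ uniformly in $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) and the first claim of (ii) follow from Theorems~\ref{thm:main} and~\ref{thm:lower}(i), since $d+\dots+d^{n-1}<2d^{n-1}$. For the second claim of (ii), add the inequalities $N_\infty\ge d^n$ and $9N_\infty>(k-n)d^{n-1}$, and note that $d+k-n\ge3$.

For (iii) we use the theorem of~\cite{ABG} that over $\R$ a system has a root iff $M_N\tp y$ has a solution for $N=d_1+\dots+d_k$. It gives $N_\R\le kd$. The lower bound follows from Theorem~\ref{thm:lower}(iii) and from the inequality $N_\R\ge d$, which is shown by the system $\{x_1^d\}$.
\end{proof}

For $k>n$ we do not know the exact value.

\begin{openproblem}
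Find $N_\infty(n,k,d)$ for $k>n$. In particular, find the largest $k$ for which it equals $d^n$.
\end{openproblem}

\subsection{Primary Nullstellensatz}

Following~\cite{GP18}, consider a combination $g=\bigoplus_j m_j\tp f_{i_j}$, where the $m_j$ are monomials. It is called \emph{nonsingular} if the coefficient of each monomial of $g$ is attained in exactly one summand $m_j\tp f_{i_j}$, and these summands are different for different monomials.

\begin{theorem}[Tropical Primary Nullstellensatz]\label{thm:primary}
Let $F$ and $N$ be as in either part of Theorem~\ref{thm:main}. Then $F$ has no root over $\R_\infty$ iff it has a nonsingular combination of degree at most $N$ with a finite constant term. The least degree that suffices for all systems with parameters $n,k,d$ is $N_\infty(n,k,d)$.
\end{theorem}

\section{Tropical Dual Nullstellensatz}\label{sec:dual}

All systems in this section are homogeneous, unless stated otherwise. After two preliminary lemmas, Subsection~\ref{sec:potential} extracts from an $N$-solution a point that is a root of a part of the system. Subsection~\ref{sec:ladders} studies how this point fails to be a root of the whole system. Subsections~\ref{sec:many} and~\ref{sec:product} prove the two parts of Theorem~\ref{thm:main}, the easier part (ii) first. Subsections~\ref{sec:lower} and~\ref{sec:examples} contain the lower bounds and the exceptional cases.

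\subsection{Preliminary definitions and results}

A polynomial is \emph{primitive} if no variable divides all its monomials. Every polynomial has the form $x^\mu\tp g$ with $g$ primitive. A polynomial is \emph{split} if it has the form $x_j\tp\ell$, where $\ell$ is linear and has at least two monomials. For $j\ge1$, the system $F|_{x_j=\infty}$ is obtained from $F$ by deleting all monomials containing $x_j$ and discarding the polynomials that become empty.

\begin{lemma}\label{lem:factor}
Suppose that $F=F'\cup\{x^\mu\tp g\}$ has no root. Then $F'\cup\{g\}$ has no root, and neither does $F'|_{x_j=\infty}$ for any $j\ge1$ with $\mu_j>0$. Moreover,
$$
N(F)\le\mu_0+\sum_{j\ge1,\ \mu_j>0}\mu_j\,N(F'|_{x_j=\infty})+N(F'\cup\{g\}).
$$
\end{lemma}

\begin{proof}
A root of $F'\cup\{g\}$ is a root of $F$. A root of $F'|_{x_j=\infty}$ with $\mu_j>0$ becomes a root of $F$ when we set $x_j=\infty$.

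For the inequality we remove one variable at a time, so let $\mu=e_j$. Put $N_2=N(F'\cup\{g\})$. Put $N_1=1$ if $j=0$, and $N_1=N(F'|_{x_j=\infty})$ otherwise. We may assume that both numbers are finite. Suppose that $y$ is an $(N_1+N_2)$-solution of $F$.

There is $q$ with $|q|=N_1$, $q_j\ge1$ and $y(q+N_2e_0)<\infty$. For $j=0$ take $q=e_0$. For $j\ge1$, if there were no such $q$, then $p\mapsto y(p+N_2e_0)$ would be an $N_1$-solution of $F'|_{x_j=\infty}$. By~\eqref{eq:shift} the function $p\mapsto y(q+p)$ is an $N_2$-solution of $F'$. It also satisfies the rows of $g$, because $x^{q+J}\tp g=x^{q+J-e_j}\tp(x_j\tp g)$. This contradicts the choice of $N_2$.
\end{proof}

The next lemma is a standard consequence of the theory of mixed subdivisions; see~\cite{HS95} and~\cite[Section~4.6]{MS15}.

\begin{lemma}\label{lem:mixed}
If there are $a_i,b_i\in\supp f_i$ such that the vectors $b_1-a_1,\dots,b_k-a_k$ are linearly independent, then $f_1,\dots,f_k$ have a common root in $\R^{n+1}$.
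\end{lemma}

\begin{proof}
Let $E$ be the span of these vectors and let $Q_i$ be the orthogonal projection of $Q(f_i)$ to $E$. The mixed volume of $Q_1,\dots,Q_k$ in $E$ is positive, since the $Q_i$ contain segments with independent directions. For $x\in E$ let $C_i(x)$ be the projection of the convex hull of the exponents that attain the minimum in $f_i(x)$. The sets $C_1(x)+\dots+C_k(x)$ form a mixed subdivision of $Q_1+\dots+Q_k$. So the mixed volume of the $Q_i$ is the sum, over the full-dimensional cells, of the mixed volumes of $C_1(x),\dots,C_k(x)$. Hence for some $x$ none of the $C_i(x)$ is a point. This $x$ is a common root.
\end{proof}

For $\xi\in\R^{n+1}$ put $\bar f(\xi)=\min_{a\in\supp f}\ip a\xi$. The exponents attaining this minimum are called \emph{$\xi$-minimal}.

\begin{definition}
A pair $x,\xi\in\R^{n+1}$ is \emph{compatible} with $F$ if $\xi\ge0$, $\xi_0=1$, and for every $f\in F$ each exponent that attains the minimum in $f(x)$ is $\xi$-minimal.
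\end{definition}

One should think of $x$ as a distant point in the direction $\xi$.

\subsection{The potential function}\label{sec:potential}

Let $g_1,\dots,g_m$ be tropical polynomials in $x_0,\dots,x_n$, which we call \emph{items}. In applications they are essentially the polynomials of $F$ or their factors. Write $[m]=\{1,\dots,m\}$. A set $T\subseteq[m]$ \emph{covers} a polynomial $f$ if
$$
f(z)+\ip\nu z=\sum_{i\in I}g_i(z)\qquad\text{for all }z\in\R^{n+1}
$$
for some $I\subseteq T$ and $\nu\in\Z_+^{n+1}$. Numbers $\theta_1,\dots,\theta_m\in[0,1)$ are \emph{admissible} if there are points $q_i\in Q(g_i)$ with $\sum_i\theta_iq_i\le\one$. Recall that a set function $\Psi$ is \emph{supermodular} if $\Psi(U\cup U')+\Psi(U\cap U')\ge\Psi(U)+\Psi(U')$ for all $U,U'$. Equivalently, the increment $\Psi(U+i)-\Psi(U)$ does not decrease as $U\not\ni i$ grows. Here $U+i$ stands for $U\cup\{i\}$.

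\begin{lemma}\label{lem:potential}
Let $\theta_1,\dots,\theta_m$ be admissible. Let $\Psi$ be a strictly increasing supermodular function on the subsets of $[m]$ with $\Psi(\emptyset)=0$. Suppose that $F$ has an $N$-solution for some $N>\Psi([m])$. Then there are a set $T\subseteq[m]$ and a pair $x,\xi$ compatible with $F$ such that $x$ is a root of every $f\in F$ covered by $T$, and
\begin{equation}\label{eq:expensive}
(1-\theta_i)\,\bar g_i(\xi)>\Psi(T+i)-\Psi(T)\qquad\text{for all } i\notin T.
\end{equation}
\end{lemma}

Here is the intuition. We view an exponent $p$ as a stock of variables with prices $x_j$. Buying an item $g_i$ means setting aside its cheapest monomial, and $\Psi(T)$ is a reward for buying the items in $T$. The potential of $p$ measures how much can be earned from this stock. If $x$ is not a root of a polynomial that has been bought, then a row of the Macaulay matrix leads to a better stock. The items that are not bought are too expensive, and this is~\eqref{eq:expensive}. Finally, since $p$ is integer, we can add almost one unit of every variable for free. This extra stock pays a share $\theta_i$ of each item.

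\begin{proof}
Let $y$ be an $N$-solution. Choose $\eta>1$ with $\eta\Psi([m])<N$. Choose $\eps\in(0,1/2)$ so small that the numbers $\theta_i'=(1-2\eps)\theta_i$ satisfy $1-\theta_i'<\eta(1-\theta_i)$. Let $R$ be a large parameter. Constants denoted by $C$ do not depend on $R$.

For $U\subseteq[m]$ and $z\in\R^{n+1}$ put
$$
G_U(z)=\eta R\,\Psi(U)-\sum_{i\in U}g_i(z)-\sum_{i\notin U}\theta'_ig_i(z)+\sum_{j=0}^n\exp(-z_j),
\qquad G=\max_U G_U .
$$
These functions are strictly convex. For $p\in\Z_+^{n+1}$ with $|p|=N$ define
$$
E_p(z)=\ip pz+(1-\eps)|z|+G(z),\qquad \Phi(p)=\min_{z\in X}E_p(z),
$$
where $X=\{z: z\ge0,\ z_0\ge R\}$. For $z\ge0$ we have $-C\le g_i(z)\le\ip{q_i}z+C$. By admissibility and $G\ge G_\emptyset$, this gives
\begin{equation}\label{eq:growth}
E_p(z)\ge\ip pz+\eps|z|-C,\qquad G(z)\le\eta R\,\Psi([m])+C\qquad(z\ge0).
\end{equation}
So the minimum defining $\Phi(p)$ is attained, and $\Phi(Ne_0)\ge NR-C$.

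Among all $p$ with $y(p)<\infty$, fix one that maximizes $\Phi(p)-y(p)$. Let $x$ be the minimizer of $E_p$ on $X$.

\emph{The size of $x$.} Comparing $p$ with $Ne_0$ gives $\Phi(p)\ge NR-C$. By~\eqref{eq:growth}, for large $R$ this exceeds $E_p(0)=G(0)$. By convexity, $E_p(\tau x)<E_p(x)$ for $0<\tau<1$. So $\tau x\notin X$ for these $\tau$, which means that $x_0=R$. Also, \eqref{eq:growth} and $E_p(x)\le E_p(Re_0)$ give $|x|\le CR$.

\emph{The set $T$.} The function $U\mapsto G_U(x)$ is supermodular, so the sets maximizing it are closed under intersection. Let $T$ be the smallest of them, and let $H=\max_{U\supseteq T}G_U$. Then $H\le G$ everywhere and $H=G$ near $x$.

Let $f=\bigoplus_bc_b\tp x^b$ be a polynomial of $F$ covered by $T$. For every $U\supseteq T$, the terms $-g_i$ with $i\in I$ cancel in $G_U+f$. Hence $H+f$ is strictly convex and nonincreasing in each coordinate. Suppose that the minimum in $f(x)$ is attained at a single exponent $a$, and put
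$$
K(z)=\ip{p-a}z+(1-\eps)|z|+H(z)+f(z)-c_a .
$$
This function is strictly convex and equals $E_p$ near $x$. So $x$ is its unique minimizer on $X$, and $K(x)=\Phi(p)$. For every $j$,
$$
0\le K(x+e_j)-K(x)\le p_j-a_j+1-\eps .
$$
Since $p_j$ and $a_j$ are integers, we get $p\ge a$.

Thus $x^{p-a}\tp f$ is a row of the Macaulay matrix, and its term $c_a+y(p)$ is finite. So there is $b\in\supp f$ with $b\ne a$ such that $p'=p-a+b$ satisfies $c_b+y(p')\le c_a+y(p)$. For $z\in X$ the inequality $G\ge H$ gives
$$
E_{p'}(z)\ge K(z)+\bigl(c_b+\ip bz-f(z)\bigr)+c_a-c_b .
$$
The bracket is nonnegative, and it is positive for $z=x$. For $z\ne x$ we have $K(z)>\Phi(p)$. Hence $\Phi(p')>\Phi(p)+c_a-c_b$, and so $\Phi(p')-y(p')>\Phi(p)-y(p)$. This contradicts the choice of $p$. Therefore $x$ is a root of $f$.

\emph{Passing to the limit.} For $i\notin T$, the inequality $G_{T+i}(x)\le G_T(x)$ reads
$$
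(1-\theta_i')\,g_i(x)\ge\eta R\,\bigl(\Psi(T+i)-\Psi(T)\bigr).
$$
Let $R\to\infty$ along a sequence on which $x/R$ converges to some $\xi$, the set $T$ is constant, and for each $f\in F$ the set of exponents attaining the minimum in $f(x)$ is constant. Any $x$ from this sequence forms a compatible pair with $\xi$. In the limit,
$$(1-\theta_i')\,\bar g_i(\xi)\ge\eta\bigl(\Psi(T+i)-\Psi(T)\bigr)>0.$$
Since $1-\theta_i'<\eta(1-\theta_i)$, this implies~\eqref{eq:expensive}.
\end{proof}

\subsection{Ladders}\label{sec:ladders}

In this subsection $F$ has no root and contains no constant. We say that an exponent $a$ \emph{lives in} a set $S\subseteq\{0,\dots,n\}$ if $a_j=0$ for all $j\notin S$.

\begin{definition}
A \emph{ladder} of length $s\ge1$ consists of sets $\emptyset=S_{-1}\subsetneq S_0\subsetneq\dots\subsetneq S_{s-1}$ of indices, polynomials $h_1,\dots,h_s\in F$ and exponents $a_r\in\supp h_r$ with the following properties.
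\begin{itemize}
\item[(L1)] For $r\le s$, the exponent $a_r$ lives in $S_{r-1}$, and no exponent of $h_r$ lives in $S_{r-2}$.
\item[(L2)] For $r<s$, the polynomial $h_r$ is not split, and it has an exponent $b_r$ that lives in $S_r$ but not in $S_{r-1}$.
\end{itemize}
For $j\in S_{s-1}$ let $l(j)$ be the least $r$ with $j\in S_r$. The \emph{weights} of the ladder are $w_0=1$ and $w_r=\sum_ja_{r,j}\,w_{l(j)}$ for $1\le r\le s$. Its \emph{value} is $w_s$.
\end{definition}

By (L1), the polynomials $h_r$ are distinct and
\begin{equation}\label{eq:weights}
w_{r-1}\le w_r\le\deg(h_r)\,w_{r-1}.
\end{equation}

\begin{lemma}\label{lem:ladder}
Let $x,\xi$ be compatible with $F$, and let $x$ be a root of all polynomials of a subsystem $F^+\subseteq F$. Then there is a ladder with $h_1,\dots,h_{s-1}\in F^+$ and $h_s\notin F^+$ such that $\xi_j\le w_{l(j)}$ for all $j\in S_{s-1}$. In particular, $\bar h_s(\xi)\le w_s$. Moreover, $0\in S_0$, and $|S_0|\ge2$ if $s\ge2$.
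\end{lemma}

\begin{proof}
We construct numbers $1=t_0<t_1<\cdots$ and put $S_r=\{j:\xi_j\le t_r\}$. Suppose that $S_{r-1}$ is defined. Let $F_r$ be the set of polynomials of $F$ that have an exponent living in $S_{r-1}$. Put $F_0=\emptyset$.

If $F_r\not\subseteq F^+$, we choose $h_r\in F_r\setminus F^+$ and stop with $s=r$. Then $h_r\notin F_{r-1}$, because $F_{r-1}\subseteq F^+$.

Now let $F_r\subseteq F^+$. Some polynomial of $F_r$ has a $\xi$-minimal exponent that does not live in $S_{r-1}$. Indeed, otherwise replace $x_j$ by $\infty$ for all $j\notin S_{r-1}$. The polynomials outside $F_r$ become infinite. By compatibility, those in $F_r$ keep all their minimizing monomials. So we would get a root of $F$.

Let $t_r$ be the largest $\xi_j$ over all variables $x_j$ that occur in $\xi$-minimal exponents of polynomials of $F_r$. Then $t_r>t_{r-1}$. Let $b_r\in\supp h_r$, with $h_r\in F_r$, be a $\xi$-minimal exponent in which $t_r$ is attained. It lives in $S_r$ but not in $S_{r-1}$. All $\xi$-minimal exponents of polynomials of $F_{r-1}$ live in $S_{r-1}$, so again $h_r\notin F_{r-1}$.

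In both cases we choose $a_r\in\supp h_r$ living in $S_{r-1}$, and (L1) holds. The sets $S_r$ grow, so the process stops. For $r<s$ we have by induction
$$
t_r\le\ip{b_r}\xi\le\ip{a_r}\xi\le w_r ,
$$
which gives $\xi_j\le w_{l(j)}$. Suppose that $h_r=x_j\tp\ell$ is split for some $r<s$. Then $a_r=e_j+e_i$ and $b_r=e_j+e_{i'}$ with $\xi_{i'}\le\xi_i$. So $b_r$ lives in $S_{r-1}$, a contradiction. This proves (L2).

Finally, let $s\ge2$. Then $\ip{b_1}\xi\le\ip{a_1}\xi\le|a_1|=|b_1|$, while $b_1$ contains a variable with $\xi_j>1$. So it also contains a variable with $\xi_j<1$. This variable belongs to $S_0$ and differs from $x_0$.
\end{proof}

Ladders that use the whole system are very special.

\begin{lemma}\label{lem:full}
Suppose that a ladder has length $k=|F|\ge2$, and write $h_k=x^\mu\tp g$ with $g$ primitive. Then $g$ has an exponent living in $S_{k-2}$, and $\mu$ does not live in $S_{k-2}$.
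\end{lemma}

\begin{proof}
The vector $b_r-a_r$ lives in $S_r$ but not in $S_{r-1}$. So these vectors are linearly independent for $r=1,\dots,k-1$. Since $F$ has no root, Lemma~\ref{lem:mixed} shows that the difference of any two exponents of $g$ lies in their span.

Let $\pi$ be the projection to the coordinates outside $S_{k-2}$. It maps this span to the line spanned by $\pi(b_{k-1})\ge0$. Therefore the set $\pi(\supp g)$ has a coordinatewise least element. This element is $0$, because $g$ is primitive. This proves the first claim, and the second follows from (L1).
\end{proof}

\subsection{Systems with many polynomials}\label{sec:many}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $F$ be the homogenized system. Suppose that it has no root but has an $N$-solution. Then it contains no constant. Write $f_i=x^{\mu_i}\tp g_i$ with $g_i$ primitive. No $f_i$ is divisible by $x_0$.

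We apply Lemma~\ref{lem:potential} to $k+n$ items. These are $g_1,\dots,g_k$ with $\theta=0$, and $x_1^d,\dots,x_n^d$ with $\theta=1/d$. This choice is admissible. For a set $T$ with $\tau_1$ items of the first kind and $\tau_2$ items of the second kind put
$$
\Psi(T)=\sum_{r=1}^{\tau_1}d^{\min(r,n-1)}+d^{\tau_2}-1 .
$$
This function is strictly increasing and supermodular, and its largest value is $N-1$. Let $T,x,\xi$ be given by the lemma. Inequality~\eqref{eq:expensive} says that
\begin{equation}\label{eq:two}
\bar g_i(\xi)>d^{\min(\tau_1+1,n-1)}\ \text{ if } g_i\notin T,
\qquad
\xi_j>d^{\tau_2}\ \text{ if } x_j^d\notin T .
\end{equation}
Let $F^+$ consist of those $f_i$ for which $T$ contains $g_i$ and contains $x_j^d$ for every variable $x_j$ dividing $f_i$. These polynomials are covered by $T$. Take the ladder of Lemma~\ref{lem:ladder} and put $S=S_{s-1}$. By~\eqref{eq:weights} we have $w_r\le d^r$.

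List $S\setminus\{0\}$ as $j_1,j_2,\dots$ in nondecreasing order of $\xi_j$. Then
\begin{equation}\label{eq:sorted}
\xi_{j_r}\le d^{r-1}\quad\text{for all } r.
\end{equation}
For $r\ge s$ this holds because $\xi_j\le w_{s-1}$ on $S$. For $r<s$ it holds because $S_{r-1}\setminus\{0\}$ has at least $r$ elements. If $r$ were the first index with $x_{j_r}^d\notin T$, then $\tau_2\ge r-1$, and \eqref{eq:two} would contradict~\eqref{eq:sorted}. So $x_j^d\in T$ for all $j\in S\setminus\{0\}$.

Let $h_s=f_i$. The exponent $\mu_i\le a_s$ lives in $S\setminus\{0\}$, and $f_i\notin F^+$. Hence $g_i\notin T$. Since $h_1,\dots,h_{s-1}\in F^+$, we have $\tau_1\ge s-1$. So~\eqref{eq:two} gives $\bar g_i(\xi)>d^{\min(s,n-1)}$.

On the other hand, $\bar g_i(\xi)\le w_s\le d^s$. We claim that also $\bar g_i(\xi)\le d^{n-1}$, which is a contradiction. If $|S|\le n$, then $\xi_j\le d^{n-2}$ on $S$ by~\eqref{eq:sorted}, and we use the exponent $a_s-\mu_i$. If $|S|=n+1$, then $\xi_j\le d^{n-2}$ for all $j\ne j_n$. In this case we use an exponent of $g_i$ that does not contain $x_{j_n}$. It exists because $g_i$ is primitive.
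\end{proof}

\subsection{The product of the degrees}\label{sec:product}

Put $d(f)=\max(\deg f,2)$. For $T\subseteq F$ put $D(T)=\prod_{f\in T}d(f)$, and let $D=D(F)$. We prove the following slightly more general form of Theorem~\ref{thm:main}(i).

\begin{theorem}\label{thm:product}
If a homogeneous system $F$ has no root, then $N(F)\le D$.
\end{theorem}

\paragraph{Informal outline.}
Take the polynomials of $F$ as items. By Lemma~\ref{lem:ladder} and~\eqref{eq:weights}, some $f\notin T$ satisfies $\bar f(\xi)\le D(T+f)$. With $\theta=0$ and $\Psi(T)=2(D(T)-1)$ this contradicts~\eqref{eq:expensive}, so $N(F)<2D$. If the shares $\theta_f=1/d(f)$ happen to be admissible, then $\Psi(T)=D(T)-1$ works, and $N(F)\le D$. In general we interpolate between these two arguments. If all ladders have small values, then the last increments of $\Psi$ can be reduced. If some ladder has a large value, then its exponents $a_r$ rarely reuse a variable, and so they make large shares admissible.

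\paragraph{Reduction.}
We use induction on $\sum_{f\in F}(1+\deg f)$. We may assume that $F$ contains no constant. Let $f\in F$ and $F'=F\setminus\{f\}$. By induction, each system $F'|_{x_j=\infty}$ in Lemma~\ref{lem:factor} satisfies $N(F'|_{x_j=\infty})\le D(F')$. If $f$ is a monomial, then that lemma with a constant $g$ gives $N(F)\le\deg(f)\,D(F')\le D$. If $f=x_j\tp g$ and $\deg f\ge3$, then it gives
$$N(F)\le D(F')+(\deg f-1)\,D(F')=D.$$
So we assume from now on that \emph{$F$ contains no monomial and every polynomial of $F$ is primitive or split.} By Lemma~\ref{lem:mixed} we have $k=|F|\ge2$.

\paragraph{Two lemmas.}
The first lemma carries out the interpolation.

\begin{lemma}\label{lem:interpolation}
Let $4/3\le\alpha\le2$, and put
$$
v=\frac1\alpha-\frac14,\qquad \theta_f=\max\Bigl\{0,\ 1-\alpha\Bigl(1-\frac1{d(f)}\Bigr)\Bigr\}.
$$
If every ladder has value at most $vD$, and the numbers $\theta_f$ are admissible for the items $f\in F$, then $N(F)\le D$.
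\end{lemma}

\begin{proof}
Note that $1/4\le v\le1/2$. For integers $r\ge1$ put
$$
\phi(r)=\frac\alpha2\sum_{i\ge0}\min\Bigl(v,\frac1{2^ir}\Bigr).
$$
Then $\phi(1)=\alpha(v+\frac14)=1$, and $\phi(r)=\frac\alpha2\bigl(\min(v,\frac1r)+\frac1r\bigr)$ for $r\ge2$. So $\frac{3\alpha}{4r}\le\phi(r)\le\frac\alpha r$ for $r\ge2$, and $\phi(r)=\frac\alpha r$ for $r\ge4$. We claim that for all integers $r\ge1$ and $a,b\ge2$,
\begin{align}
\phi(r)-\phi(ra)&\ge\phi(rb)-\phi(rab),\label{eq:super}\\
\phi(r)-\phi(ra)&\ge\alpha\Bigl(1-\frac1a\Bigr)\min\Bigl(v,\frac1r\Bigr).\label{eq:increment}
\end{align}

Inequality~\eqref{eq:super} is symmetric in $a$ and $b$. It holds for $a=2$, because $\phi(r)-\phi(2r)=\frac\alpha2\min(v,\frac1r)$ is nonincreasing in $r$. Let $a,b\ge3$. If $r\ge2$, then $\phi(ra)+\phi(rb)\le\frac{2\alpha}{3r}\le\phi(r)$. If $r=1$ and $(a,b)\ne(3,3)$, then
$$\phi(a)+\phi(b)-\phi(ab)\le\alpha\Bigl(\frac1a+\frac1b-\frac1{ab}\Bigr)\le\frac\alpha2\le1 .$$
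Finally, $\phi(3)\le\frac\alpha2(v+\frac13)=\frac12+\frac\alpha{24}$, so $2\phi(3)-\phi(9)\le1+\frac\alpha{12}-\frac\alpha9<1$. This proves~\eqref{eq:super}.

For $r\ge2$, the left-hand side of~\eqref{eq:increment} equals $\frac\alpha2\min(v,\frac1r)+\alpha(\frac12-\frac1a)\frac1r$, which is at least the right-hand side. The case $r=1$ follows from the case $r=2$ and~\eqref{eq:super} with $b=2$, since $v\le1/2$.

Now put $\Psi(T)=D\,\phi(D/D(T))-D\,\phi(D)$. Then $\Psi(\emptyset)=0$ and $\Psi(F)<D$. By~\eqref{eq:super} the function $\Psi$ is supermodular. For $f\notin T$, inequality~\eqref{eq:increment} with $r=D/D(T+f)$ and $a=d(f)$ gives
$$
\Psi(T+f)-\Psi(T)\ge(1-\theta_f)\min\bigl(vD,\ D(T+f)\bigr)>0 .
$$
Suppose that there is a $D$-solution. Apply Lemma~\ref{lem:potential}, and then Lemma~\ref{lem:ladder} with $F^+=T$. We get $h_s\notin T$ with $\bar h_s(\xi)\le w_s\le\min(vD,D(T+h_s))$. This contradicts~\eqref{eq:expensive}.
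\end{proof}

We will use four values of $\alpha$. In all of them $\theta_f=0$ when $d(f)\ge4$.
$$
\begin{array}{c|cccc}
\alpha&2&8/5&3/2&4/3\\\hline
v&1/4&3/8&5/12&1/2\\
\theta_f\text{ for }d(f)=2&0&1/5&1/4&1/3\\
\theta_f\text{ for }d(f)=3&0&0&0&1/9
\end{array}
$$

The second lemma measures the loss caused by reusing a variable. In a ladder, a variable $x_j$ can occur in $a_r$ only for $r\ge l(j)+1$. We say that it is \emph{late} at step $r$ if it occurs in $a_r$ and $r\ge l(j)+2$. We call step $r$ \emph{quadratic} if $d(h_r)=2$. The \emph{load} of $x_j$ is the sum of $a_{r,j}$ over all quadratic steps. Put $\gamma_r=w_r/(d(h_1)\cdots d(h_r))$. By~\eqref{eq:weights} we have $1=\gamma_0\ge\gamma_1\ge\dots\ge\gamma_s$.

\begin{lemma}\label{lem:late}
\begin{enumerate}
\item If some variable is late at a step $r$ with $d(h_r)\le3$, then $\gamma_s\le5/6$.
\item If a variable is late at exactly $t$ quadratic steps, then its load is at most $t+2$, and $\gamma_s\le(t+2)/2^{t+1}$.
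\end{enumerate}
\end{lemma}

\begin{proof}
If $x_j$ is late at step $r$, then $w_r\le(d(h_r)-1)\,w_{r-1}+w_{l(j)}$. Hence
\begin{equation}\label{eq:late}
\gamma_r\le\Bigl(1-\frac1{d(h_r)}\Bigr)\gamma_{r-1}+\frac{2^{-(r-l(j)-1)}}{d(h_r)} .
\end{equation}
In particular $\gamma_r\le1-\frac1{2d(h_r)}$, which gives (i).

For (ii), note that by (L1) each $a_r$ contains a variable that is not late at step $r$. So a late variable has exponent $1$ at a quadratic step, and the load is at most $t+2$. Let $r_1<\dots<r_t$ be the quadratic steps at which $x_j$ is late, and put $r_0=0$. Then $r_i\ge l(j)+1+i$ for $i\ge1$, and~\eqref{eq:late} gives $\gamma_{r_i}\le\frac12\gamma_{r_{i-1}}+2^{-i-1}$. By induction, $\gamma_{r_i}\le(i+2)/2^{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
If all ladders have value at most $D/4$, we apply Lemma~\ref{lem:interpolation} with $\alpha=2$. Otherwise fix a ladder of the largest value $V>D/4$. Let $t$ be the largest number of quadratic steps at which one variable is late. We have $V=\gamma_sD/\rho$, where $\rho$ is the product of $d(f)$ over the polynomials $f$ outside the ladder. So $\rho\le3$, and at most one polynomial is outside the ladder. To check admissibility we always use the point $a_r\in Q(h_r)$ for $h_r$.

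\medskip
\emph{Case 1: one polynomial $f$ is outside the ladder.} Then $\rho=d(f)\in\{2,3\}$, so $V\le D/2$ and $\gamma_s>1/2$. By Lemma~\ref{lem:late}(ii) we have $t\le1$, so all loads are at most $3$. If $d(f)=2$, then $Q(f)$ contains a point $q_f\le\one$. Indeed, $f$ is not a monomial, so it has either a squarefree monomial or two different squares.

If $V\le5D/12$, take $\alpha=3/2$. Each coordinate of the sum in the definition of admissibility is at most $\frac14(3+1)=1$. So Lemma~\ref{lem:interpolation} applies.

If $V>5D/12$, then $d(f)=2$ and $\gamma_s>5/6$. Take $\alpha=4/3$. By Lemma~\ref{lem:late}(i), each variable occurs in at most one $a_r$ with $d(h_r)\le3$. This step contributes at most $\max(\frac23,\frac39)=\frac23$ to the corresponding coordinate, and $f$ contributes at most $\frac13$. Again Lemma~\ref{lem:interpolation} applies.

\medskip
\emph{Case 2: the ladder has length $k$, and $t\ge3$.} Here $\gamma_k>1/4$. By Lemma~\ref{lem:late}(ii) we get $t=3$. So $V\le5D/16\le3D/8$, and all loads are at most $5$. Lemma~\ref{lem:interpolation} applies with $\alpha=8/5$.

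\medskip
\emph{Case 3: the ladder has length $k$, and $t\le2$.} By Lemma~\ref{lem:full} the polynomial $h_k$ is not primitive. So it is split, $h_k=x_u\tp\ell$, and $u\notin S_{k-2}$. In particular, $x_u$ does not occur in $a_1,\dots,a_{k-1}$. Put $F'=\{h_1,\dots,h_{k-1}\}$, so that $D(F')=D/2$.

We use Lemma~\ref{lem:potential} directly. The items are the polynomials of $F'$ and two further items $\ell$ and $x_u$. For $f\in F'$ let $\theta_f=1/4$ if $d(f)=2$, and $\theta_f=0$ otherwise. Let $\theta_\ell=0$ and $\theta_{x_u}=1-1/D$. These numbers are admissible, since all loads are at most $4$. Put
$$
\Psi(T)=\tfrac32\bigl(D(T\cap F')-1\bigr)+\tfrac D4\,[\ell\in T]+[x_u\in T],
$$
where a bracket equals $1$ if the condition holds and $0$ otherwise. This function is strictly increasing and supermodular, and its largest value is $D-\frac12$.

Suppose that there is a $D$-solution, and let $T,x,\xi$ be given by Lemma~\ref{lem:potential}. Let $F^+$ consist of $T\cap F'$, together with $h_k$ if both $\ell$ and $x_u$ are in $T$. Lemma~\ref{lem:ladder} gives a new ladder. Denote its length by $s'$, its sets by $S'_r$, its weights by $w'_r$, and its last polynomial by $h\notin F^+$. Its other polynomials lie in $F^+$ and are not split, so they lie in $T\cap F'$.

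If $h\in F'$, then
$$
(1-\theta_h)\,\bar h(\xi)\le\frac32\Bigl(1-\frac1{d(h)}\Bigr)D\bigl((T\cap F')+h\bigr)=\Psi(T+h)-\Psi(T),
$$
which contradicts~\eqref{eq:expensive}.

So $h=x_u\tp\ell$. Then $u\in S'_{s'-1}$ and $\xi_u\le w'_{s'-1}\le D$. By~\eqref{eq:expensive} this forces $x_u\in T$. If $s'<k$, then $\bar\ell(\xi)\le w'_{s'-1}\le D/4$. If $s'=k$, then by Lemma~\ref{lem:full} some variable of $\ell$ belongs to $S'_{k-2}$, so $\bar\ell(\xi)\le w'_{k-2}\le D/4$. In both cases~\eqref{eq:expensive} forces $\ell\in T$. Thus $h\in F^+$, a contradiction.
\end{proof}

\subsection{Lower Bounds}\label{sec:lower}

In this subsection we prove Theorem~\ref{thm:lower}. We write the examples in homogeneous form, with $u_0=x_0$. Each polynomial has a monomial free of $x_0$, so setting $x_0=0$ preserves all degrees. We assign weights $\omega\ge0$ to the variables and extend $\omega$ linearly to exponents. Variables that do not occur in an example get weight $1$.

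\paragraph{Lower bound for $k\le n$.}
This is the tropical form of the classical example showing that Koll\'ar's bound is sharp~\cite{K88}. A variant of it is used in~\cite{GP18}. Consider the binomials
\begin{equation}\label{eq:chain}
u_{r-1}^{d_r}\ta u_rz^{d_r-1},\qquad r=1,2,\dots,
\end{equation}
with the weights $\omega(z)=0$, $\omega(u_0)=1$ and $\omega(u_r)=d_1\cdots d_r$. The two monomials of each binomial have the same weight. At a common root of the first $r$ binomials, $u_0,u_1,\dots,u_r$ are finite.

Let $F$ consist of the first $k-1$ binomials and the monomial $u_{k-1}^{d_k}$. It uses $k$ variables besides $x_0$, and it has no root. For $N<d_1\cdots d_k$ put $y(p)=0$ if $\omega(p)=N$, and $y(p)=\infty$ otherwise. The two terms in each row of a binomial are equal. The rows of the monomial are infinite, since its weight exceeds $N$. So $y$ is an $N$-solution. This proves Theorem~\ref{thm:lower}(i).

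\paragraph{Lower bound for $k>n$.}
The idea is to cover a line by many short intervals, each excluded by one polynomial. A solution of the Macaulay system can then drift slowly from one interval to the next. To exclude just an interval we need pairs of monomials that are forced to be equal, and these are supplied by a system of binomials.

Let $F_0$ be a system of binomials with zero coefficients. Suppose that each variable has a weight $\omega\ge0$ and a \emph{height} $\lambda\in\{0,1\}$, which we also extend linearly to exponents. Suppose that $\omega(x_0)=1$, $\lambda(x_0)=0$, and $\omega\ge W\lambda$ for some integer $W\ge1$. Let $\beta\ge1$ be an integer, and let $A,A',B,C,C'$ be distinct monomials of degree $d$ with zero coefficients. We assume the following.
\begin{itemize}
\item[(A1)] The two monomials of each binomial of $F_0$ have equal weights and equal heights.
\item[(A2)] The monomials $A,A',B,C,C'$ have equal weights, and their heights are $0,0,1,\beta+1,\beta+1$.
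\item[(A3)] At every root of $F_0$ their values satisfy $A=A'<\infty$, $B=A+t$ and $C=C'=A+(\beta+1)t$ for some $t\in\R_\infty$.
\end{itemize}

\begin{lemma}\label{lem:intervals}
For every $k\ge|F_0|+2$ there is a system $F\supseteq F_0$ of $k$ polynomials with no root, whose new polynomials have degree $d$, such that
$$N(F)>W\beta\,(k-|F_0|-1).$$
If all weights equal $1$, then $F$ has a finite $N$-solution for $N=W\beta(k-|F_0|-1)$.
\end{lemma}

\begin{proof}
Let $L=k-|F_0|-2$. Add to $F_0$ the polynomials
\begin{align*}
h_0&=A\ta A'\ta B,\\
h_j&=j\tp(A\ta A')\ \ta\ B\ \ta\ \bigl(1-\beta(j-1)\bigr)\tp(C\ta C'),\qquad 1\le j\le L,\\
h_{L+1}&=A\ \ta\ \bigl(1-(\beta+1)L\bigr)\tp(C\ta C').
\end{align*}
Consider a root of $F_0$. If $t<0$, then $B$ is the unique minimum in $h_0$. If $j-1\le t<j$ with $1\le j\le L$, then $B$ is the unique minimum in $h_j$. If $L\le t\le\infty$, then $A$ is the unique minimum in $h_{L+1}$. So $F$ has no root.

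Let $N=W\beta(L+1)$. For $1\le i\le\beta(L+1)$ put $\sigma_i=L+1-\lceil i/\beta\rceil$. This sequence is nonincreasing, takes values in $\{0,\dots,L\}$, and satisfies $\sigma_{i+\beta}=\sigma_i-1$. Define
$$
y(p)=\sigma_1+\dots+\sigma_{\lambda(p)}\quad\text{if }\omega(p)=N,\qquad y(p)=\infty\quad\text{otherwise}.
$$
This makes sense, because $\omega(p)=N$ implies $\lambda(p)\le\beta(L+1)$. We have $y(Ne_0)=0$. If all weights equal $1$, then $y$ is finite.

The rows of $F_0$ are satisfied by (A1). By (A2), in a row $x^J\tp h_j$ the terms are either all infinite or all finite. In the second case let $i=\lambda(J)+1$. Up to a common constant, $y$ takes the value $0$ on the multiples of $A$ and $A'$, the value $\sigma_i$ on the multiple of $B$, and the value $\sigma_i+\dots+\sigma_{i+\beta}$ on the multiples of $C$ and $C'$. Each row has only one term without an equal partner. We check that this term is not the unique minimum.
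\begin{itemize}
\item For $h_0$ this holds since $\sigma_i\ge0$.
\item For $h_j$ with $1\le j\le L$, it is clear if $\sigma_i\ge j$. If $\sigma_i\le j-1$, then $\sigma_{i+1}+\dots+\sigma_{i+\beta}\le\beta(j-1)-1$. So the term of $C$ is at most the term of $B$.
\item For $h_{L+1}$ we have $\sigma_i+\dots+\sigma_{i+\beta}\le(\beta+1)L-1$. So the term of $C$ is at most the term of $A$.
\end{itemize}
Thus $y$ is an $N$-solution.
\end{proof}

We apply the lemma to three systems $F_0$. Each has a variable $u$ of weight $W$ that is finite at every root of $F_0$. The variables $v$ and $v'$ have weight $W$ and height $1$, and all other variables have height $0$. Properties (A1)--(A3) are immediate, with $t=v-u$.

\medskip
\emph{Two variables, $d\ge3$.} Let $F_0=\{x_0\ta u\}$, let all weights be $1$, and let $W=1$ and $\beta=d-2$. Take
$$
A=x_0u^{d-1},\quad A'=u^d,\quad B=u^{d-1}v,\quad C=x_0v^{d-1},\quad C'=uv^{d-1}.
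$$
For $k\ge3$ we get the lower bound $(k-2)(d-2)$ with a finite solution. This is the first claim of Theorem~\ref{thm:lower}(iii). Since $d-2\ge d/3$, it also gives part (ii) for $n=2$.

\medskip
\emph{The case $n\ge3$, $d\ge3$.} Let $e=\lfloor(d-1)/2\rfloor$ and $\beta=d-1-e$. Let $F_0$ consist of the first $n-2$ binomials~\eqref{eq:chain}, with degrees $e,d,\dots,d$. Put $u=u_{n-2}$, so that $W=ed^{n-3}$. Let $P\ta P'$ be the first binomial, and take
$$
A=Pu^{\beta+1},\quad A'=P'u^{\beta+1},\quad B=Pu^\beta v,\quad C=Pv^{\beta+1},\quad C'=P'v^{\beta+1}.
$$
Besides $x_0$, we use the $n$ variables $z,u_1,\dots,u_{n-2},v$. The lower bound is
$$
(k-n+1)\Bigl\lfloor\frac{(d-1)^2}4\Bigr\rfloor d^{n-3}\ge\frac19(k-n+1)\,d^{n-1}.
$$

\medskip
\emph{The case $n\ge3$, $d=2$.} Let $F_0$ consist of the first $m\ge0$ binomials~\eqref{eq:chain}, all of degree $2$, together with $u\ta u'$ and $v\ta v'$. Here $u=u_m$ and $\omega(u')=W=2^m$. Take $\beta=1$ and
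$$
A=u^2,\quad A'=(u')^2,\quad B=uv,\quad C=v^2,\quad C'=(v')^2 .
$$
For $m=0$ we use three variables besides $x_0$, all weights are $1$, and the lower bound is $k-3$. This gives the second claim of part (iii), and part (ii) for $n=3$. For $n\ge4$ take $m=n-4$. We use at most $n$ variables besides $x_0$, and the lower bound is $(k-n+1)\,2^{n-4}=\frac18(k-n+1)\,d^{n-1}$.

This completes the proof of Theorem~\ref{thm:lower}.

\subsection{Exceptional cases}\label{sec:examples}

In this subsection the polynomials are not homogenized.

\paragraph{Linear polynomials.}
In Theorem~\ref{thm:main}(i) one cannot replace $\max(d_i,2)$ by $d_i$. Put $X_i=x_i\ta x_i'$ for $i=1,2$, and consider the system
$$
X_1,\quad X_2,\quad 2\ta X_1,\quad 2\ta X_2,\quad 1\ta(1\tp X_1)\ta X_2,\quad 1\ta X_1\ta(1\tp X_2),\quad 3\ta x_1x_2 .
$$
The product of the degrees is $2$. The linear polynomials say that $x_i=x_i'\le2$, $\min(x_1+1,x_2)\le1$ and $\min(x_1,x_2+1)\le1$. These conditions imply $x_1+x_2\le2$, so the system has no root.

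However, $M_2\tp(0,y)$ has a solution. Let $y$ not distinguish $x_i$ from $x_i'$. Give it the value $1$ on $x_i$ and on $x_i^2$, and the value $3$ on $x_1x_2$. The row of the quadric is satisfied. The linear polynomials multiplied by the constant monomial, by $x_1$ and by $x_2$ are then evaluated, up to a shift, at $(x_1,x_2)=(1,1)$, $(0,2)$ and $(2,0)$. All three points satisfy the linear conditions.

\paragraph{Quadrics in two variables.}
\begin{proof}[Proof of Proposition~\ref{prop:conics}]
We show that a system without roots has a subsystem of at most $188$ polynomials without roots. The claim then follows from Theorem~\ref{thm:main} over $\R_\infty$, and from the bound of~\cite{GP18} over $\R$.

Consider a line $\Lambda\subset\R^2$, and group the six exponents of degree at most $2$ by their slopes along $\Lambda$. If $\Lambda$ is orthogonal to a side of the triangle of exponents, then the groups have sizes $3,2,1$ in the order of increasing or decreasing slope. Otherwise at most one group has more than one element. The restriction of a polynomial $f$ to $\Lambda$ is concave and has at most five breakpoints. Any other root of $f$ on $\Lambda$ lies in a linear piece on which two monomials of one group coincide with $f$. There are at most two such pieces, and if there are two, they are adjacent. So the roots of $f$ on $\Lambda$ form the union of an interval, possibly empty, and at most five points.

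These intervals have no common point, so by Helly's theorem at most two of them already have none. The corresponding polynomials have at most $10$ common roots on $\Lambda$, and each of these is excluded by one more polynomial. Thus $12$ polynomials exclude $\Lambda$. The roots of $f_1$ in $\R^2$ lie on at most $15$ lines, so $181$ polynomials exclude $\R^2$.

Over $\R_\infty$ consider also the points where only $x_1$ is infinite. Some polynomial is finite there. It has at most two roots among these points, so three polynomials exclude them all. The same holds for $x_2$. One more polynomial excludes $(\infty,\infty)$.
\end{proof}

\section{Tropical Primary Nullstellensatz}\label{sec:primary}

We use the tropical linear duality proved in~\cite{GP18}, in the following form. Let $A$ be a matrix over $\R_\infty$, and fix a column index $i$. The system $A\tp y$ has no solution with finite $y_i$ iff there is a vector $z$ with the following three properties. In each row of $A^T\tp z$ the minimum is infinite or attained only once. The finite minima of different rows lie in different columns. The $i$-th coordinate of $A^T\tp z$ is finite.

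\begin{proof}[Proof of Theorem~\ref{thm:primary}]
Let $N$ be arbitrary. Apply the duality to $A=M_N$ and the column of the constant monomial. The coordinates of $z$ are indexed by the polynomials $x^J\tp f_j$ of degree at most $N$, and $M_N^T\tp z$ is the coefficient vector of
$$g=\bigoplus_{j,J} z_{j,J}\tp x^J\tp f_j.$$
The three properties of $z$ say exactly that $g$ is nonsingular and has a finite constant term. So such a combination of degree at most $N$ exists iff $M_N\tp(0,y)$ has no solution. Both claims now follow from Theorem~\ref{thm:main} and the definition of $N_\infty(n,k,d)$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{ABG}
M.~Akian, A.~B\'ereau, and S.~Gaubert.
The Nullstellensatz and Positivstellensatz for sparse tropical polynomial systems.
arXiv:2312.05859. Preliminary version in \emph{Proc. ISSAC 2023}, pages 43--52.

\bibitem{AGG12}
M.~Akian, S.~Gaubert, and A.~Guterman.
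Tropical polyhedra are equivalent to mean payoff games.
\emph{Internat. J. Algebra Comput.}, 22(1), 2012.

\bibitem{AGH25}
Y.~Alekseev, D.~Grigoriev, and E.~A. Hirsch.
Tropical proof systems: between R(CP) and resolution.
In \emph{Proc. STACS 2025}, LIPIcs 327, article 8.

\bibitem{BE17}
A.~Bertram and R.~Easton.
The tropical Nullstellensatz for congruences.
\emph{Adv. Math.}, 308:36--82, 2017.

\bibitem{B87}
W.~D. Brownawell.
Bounds for the degrees in the Nullstellensatz.
\emph{Ann. of Math.}, 126:577--591, 1987.

\bibitem{CE93}
J.~Canny and I.~Emiris.
An efficient algorithm for the sparse mixed resultant.
In \emph{Proc. AAECC-10}, LNCS 673, pages 89--104, 1993.

\bibitem{G12}
D.~Grigoriev.
On a tropical dual Nullstellensatz.
\emph{Adv. in Appl. Math.}, 48:457--464, 2012.

\bibitem{GP18}
D.~Grigoriev and V.~V. Podolskii.
Tropical effective primary and dual Nullstellens\"atze.
\emph{Discrete Comput. Geom.}, 59:507--552, 2018. arXiv:1409.6215.

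\bibitem{HS95}
B.~Huber and B.~Sturmfels.
A polyhedral method for solving sparse polynomial systems.
\emph{Math. Comp.}, 64:1541--1555, 1995.

\bibitem{J05}
Z.~Jelonek.
On the effective Nullstellensatz.
\emph{Invent. Math.}, 162:1--17, 2005.

\bibitem{K88}
J.~Koll\'ar.
Sharp effective Nullstellensatz.
\emph{J. Amer. Math. Soc.}, 1:963--975, 1988.

\bibitem{MR18}
D.~Maclagan and F.~Rinc\'on.
Tropical ideals.
\emph{Compos. Math.}, 154:640--670, 2018.

\bibitem{MS15}
D.~Maclagan and B.~Sturmfels.
\emph{Introduction to Tropical Geometry}.
Graduate Studies in Mathematics 161. AMS, 2015.

\bibitem{SI07}
E.~Shustin and Z.~Izhakian.
A tropical Nullstellensatz.
\emph{Proc. Amer. Math. Soc.}, 135:3815--3821, 2007.

\end{thebibliography}
}

\end{document}
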